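\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[The optimal bound for closed geodesics]{The optimal lower bound for closed geodesics in terms of the Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how short a closed geodesic can be on an immersed sphere of given area and given Willmore energy below $6\pi$. The answer is the same in every codimension and is described by an explicit system of ordinary differential equations. In particular, we identify the optimal constant in an inequality of M\"uller, Rupp, and Scharrer, and show that it lies between $0.27$ and $0.275$. The proof rests on a sharp isoperimetric inequality for immersed disks.
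\end{abstract}
\maketitle

\section{Introduction}
Every Riemannian sphere $(\Sp^2,g)$ carries a nonconstant closed geodesic \cite{Birkhoff}. By compactness there is a shortest one, whose length we denote by $\ell(\Sp^2,g)$. This length is at most a universal multiple of the square root of the area \cite{Croke}. Since a sphere may have a thin neck, a reverse inequality requires some control of the curvature. Classically this control is pointwise, as in Klingenberg's estimate of the injectivity radius \cite{Klingenberg}.

For spheres in Euclidean space an integral bound suffices. Let $f\colon\Sp^2\to\R^n$, $n\ge3$, be a smooth immersion with induced metric $g_f$, measure $\mu$, second fundamental form $A$, mean curvature vector $H=\operatorname{tr}A$, and Gauss curvature $K$. Its area and Willmore energy are
\[
\cA(f):=\mu(\Sp^2),\qquad \cW(f):=\frac14\int_{\Sp^2}|H|^2\dd\mu .
\]
The least possible energy is $4\pi$, and only round spheres attain it \cite{Chen,Willmore}. M\"uller, Rupp, and Scharrer \cite[Theorem 1.1]{MRS} proved that
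\begin{equation}\label{eq:MRS}
\ell(\Sp^2,g_f)\ge C(n)\,(6\pi-\cW(f))\sqrt{\cA(f)}\qquad\text{if }\cW(f)<6\pi .
\end{equation}
They showed that the threshold $6\pi$ cannot be raised, and they left the optimal constant open. Their argument combines Simon's monotonicity formula with the Michael--Simon inequality. It gives $C(3)=C(4)\approx0.0107$, and values that decrease to about $10^{-7}$ for large $n$ \cite[Remark 4.2]{MRS}. For geodesics without self-intersections they obtain about $0.016$. The value $C(4)$ already uses Brendle's sharp Sobolev constant \cite{Brendle}; see \cite{Iso26} for recent progress on Sobolev inequalities in higher codimension. We are not aware of any better constant in \eqref{eq:MRS}.

In this article we find the exact infimum of $\ell/\sqrt{\cA}$ for every energy level below $6\pi$ and every $n$.

\subsection{Main results}
The optimal bound is expressed through the system
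\begin{equation}\label{eq:ODE}
\dot x=(2\alpha-1)(1-x^2),\quad \dot z=-2z(z-x),\quad \dot\alpha=a-2x\alpha(1-\alpha),\quad \dot a=2az ,
\end{equation}
which describes a family of caps of revolution. We show in Section \ref{sec:caps} that for each $t>2$ exactly one solution $(x,z,\alpha,a)$ on $(-\infty,0]$ tends to $(1,1,0,0)$ at $-\infty$ and satisfies $0<\alpha<1$, $x(0)=0$, and $z(0)=1/t$. Using this solution, we put
\begin{equation}\label{eq:defE}
E(t):=\int_{-\infty}^0\alpha^2(1-x^2)\dd\tau ,
\end{equation}
and we let $E(t):=0$ for $0\le t\le2$. The function
\[
\omega(T):=4\pi+2\pi\min_{0\le t\le T}\bigl(E(t)+E(T-t)\bigr)
\]
restricts to an increasing homeomorphism $[4,\infty)\to[4\pi,6\pi)$, see Lemma \ref{lem:omega}. We may therefore define the continuous decreasing function
\[
\Lambda(w):=\sqrt{4\pi/\omega^{-1}(w)},\qquad 4\pi\le w<6\pi .
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$. Every immersion $f\colon\Sp^2\to\R^n$ with $\cW(f)<6\pi$ satisfies
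\begin{equation}\label{eq:main}
\ell(\Sp^2,g_f)\ge\Lambda(\cW(f))\sqrt{\cA(f)},
\end{equation}
and equality holds exactly for round spheres. For each $w\in[4\pi,6\pi)$, the infimum of $\ell(\Sp^2,g_f)/\sqrt{\cA(f)}$ over all immersions with $\cW(f)\le w$ equals $\Lambda(w)$.
\end{theorem}

This settles the question of the optimal constant.

\begin{theorem}\label{thm:constant}
For every $n\ge3$, the largest constant for which \eqref{eq:MRS} holds is
\[
C_*:=\min_{4\pi\le w<6\pi}\frac{\Lambda(w)}{6\pi-w},\qquad\text{and}\qquad 0.27<\sqrt{\frac{11}{48\pi}}\le C_*<0.275 .
\]
The quotient $\Lambda(w)/(6\pi-w)$ equals $1/(2\sqrt\pi)=0.282\ldots$ at $w=4\pi$, and it tends to the same value as $w\to6\pi$.
\end{theorem}

We do not have a closed formula for $C_*$. As in \cite[Corollary 1.2]{MRS}, Klingenberg's lemma \cite[Lemma 6.4.7]{Petersen} turns \eqref{eq:main} into a bound for the injectivity radius $i$.

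\begin{cor}
Every immersion $f\colon\Sp^2\to\R^n$ with $\cW(f)<6\pi$ satisfies
\[
i(\Sp^2,g_f)\ge\min\Bigl\{\frac{\pi}{\sqrt{\max K}},\ \frac12\Lambda(\cW(f))\sqrt{\cA(f)}\Bigr\}.
\]
\end{cor}

Let us outline the proof. From \cite{MRS} we take the fact that a closed geodesic cuts the sphere into disks of total curvature at most $2\pi$. We estimate these disks by Theorem \ref{thm:disk}, which bounds the Willmore energy of an immersed disk sharply in terms of its area, boundary length, and total curvature. If that theorem failed, we could select a subdomain for which the failure is almost maximal. The first variation would then bound the curvature of its boundary in $\R^n$ so strongly that Fenchel's theorem is violated. The codimension plays no role in this argument.

The idea of deriving a sharp isoperimetric inequality from a total curvature bound for the boundary of an extremal set goes back to Almgren \cite{Almgren} and Kleiner \cite{Kleiner}. Our penalization is a variant of the selection principle of Cicalese--Leonardi \cite{CL}, arranged so that it preserves simple connectivity.

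\subsection{Optimality discussion}
Theorem \ref{thm:constant} shows that the linear dependence on $6\pi-\cW(f)$ in \eqref{eq:MRS} is the right one. The following two examples, treated in Section \ref{sec:examples}, give the upper bounds in our theorems.

\begin{example}[Optimality at every energy level]\label{ex:sharp}
For each $w\in[4\pi,6\pi)$ there are smooth embeddings $f_j\colon\Sp^2\to\R^3$ onto surfaces of revolution with
\[
\cW(f_j)\to w,\qquad \ell(\Sp^2,g_{f_j})/\sqrt{\cA(f_j)}\to\Lambda(w).
\]
\end{example}

These embeddings converge to a $C^{1,1}$ sphere made of two of the caps described by \eqref{eq:ODE}. The constant $C_*$ is determined at an intermediate energy, as the next example shows.

\begin{example}[The round sphere does not give the optimal constant]\label{ex:spheroid}
The spheroid with semi-axes $1$, $1$, $2/\sqrt3$ satisfies $\ell<0.275\,(6\pi-\cW)\sqrt{\cA}$.
\end{example}

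\section{Preliminaries}
All immersions are smooth. Let $f$ be an immersion of a surface into $\R^n$, and let $A^0$ be the trace-free part of $A$. We write $h:=|H|/2$ and $h_0:=|A^0|/\sqrt2$. Then
\begin{equation}\label{eq:pointwise}
K=h^2-h_0^2,\qquad |A(\xi,\xi)|\le h+h_0\quad\text{for all unit tangent vectors }\xi .
\end{equation}
Indeed, the first relation is the Gauss equation, and the second follows from $A(\xi,\xi)=H/2+A^0(\xi,\xi)$ and $|A^0|^2\ge2|A^0(\xi,\xi)|^2$. For a subset $\Omega$ of the surface we put
\[
\cA(\Omega):=\mu(\Omega),\qquad \cW(\Omega):=\int_\Omega h^2\dd\mu,\qquad \cE(\Omega):=\int_\Omega h_0^2\dd\mu=\cW(\Omega)-\int_\Omega K\dd\mu .
\]
For spheres, $\cW(f)=4\pi+\cE(\Sp^2)$. With $\cL$ denoting length, we will use the scale invariant quantities
\[
z(\Omega):=\frac{\cL(\partial\Omega)^2}{4\pi\cA(\Omega)},\qquad x(\Omega):=1-\frac1{2\pi}\int_\Omega K\dd\mu .
\]

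\subsection{The inequalities of Bol and Fenchel}
Let $\Omega$ be a nonempty finite union of disks with $C^1$ boundaries and disjoint closures, and let $K_0>0$ be an upper bound for $K$. Bol's inequality $\cL^2\ge4\pi\cA-K_0\cA^2$ holds for each of the disks, see \cite[Theorem 1]{Topping}. By summation,
\begin{equation}\label{eq:Bol}
z(\Omega)\ge1-K_0\cA(\Omega)/(4\pi).
\end{equation}
Suppose now that $\partial\Omega$ is $C^{1,1}$, with geodesic curvature $\kappa$ relative to the inner normal. Then
\begin{equation}\label{eq:Fenchel}
\int_{\partial\Omega}\kappa\dd s\ge2\pi x(\Omega),\qquad \int_{\partial\Omega}\sqrt{\kappa^2+(h+h_0)^2}\dd s\ge2\pi .
\end{equation}
The first inequality follows from the Gauss--Bonnet formula. The second follows from \eqref{eq:pointwise} and the theorem of Fenchel and Borsuk \cite{Fenchel,Borsuk} that a closed curve in $\R^n$ has total curvature at least $2\pi$.

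\subsection{Almost minimizers of the perimeter}
\begin{lemma}\label{lem:regularity}
Let $P$ and $\mu$ be the perimeter and the measure of a smooth metric on $\R^2$. Let $G$ be a bounded set of finite perimeter such that, for some constant $C$,
\begin{equation}\label{eq:almostmin}
P(G)\le P(G')+C\mu(G\triangle G')\quad\text{for all bounded measurable }G'\subset\R^2 .
\end{equation}
Then, up to a null set, $G$ is an open set with $C^{1,1}$ boundary.
\end{lemma}
\begin{proof}
We work in isothermal coordinates. Removing a small coordinate disk $B_r$ from $G$ shows that $P(G;B_r)\le C'r$. The conformal factor varies by $O(r)$ on $B_r$. Hence the Euclidean perimeter of $G$ in $B_r$ exceeds that of any compactly supported modification by at most $C''r^2$. By Tamanini's theorem \cite{Tamanini}, a planar set with this property has a $C^1$ boundary. Applying \eqref{eq:almostmin} to the images of $G$ under flows shows that the distributional geodesic curvature of $\partial G$ is bounded by $C$. So $\partial G$ is $C^{1,1}$.
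\end{proof}

\subsection{Caps of revolution}
\begin{lemma}\label{lem:revolution}
Let $x\colon(-\infty,\tau_1]\to(-1,1)$ be such that $e^{-2\tau}(1-x)$ is a smooth positive function of $e^{2\tau}\in[0,e^{2\tau_1}]$. Define $\alpha$ by $\dot x=(2\alpha-1)(1-x^2)$, and let $r>0$ solve $\dot r=xr$. Then
\[
f(e^{\tau+i\varphi}):=\Bigl(r(\tau)\cos\varphi,\ r(\tau)\sin\varphi,\ \int_{-\infty}^\tau r\sqrt{1-x^2}\Bigr)
\]
extends to a smooth embedding of the closed disk $D$ of radius $e^{\tau_1}$. It satisfies $\cL(\partial D)=2\pi r(\tau_1)$, $x(D)=x(\tau_1)$, and
\[
\bigl(\cA(D),\cW(D),\cE(D)\bigr)=2\pi\int_{-\infty}^{\tau_1}\bigl(r^2,\ (1-\alpha)^2(1-x^2),\ \alpha^2(1-x^2)\bigr)\dd\tau .
\]
\end{lemma}
\begin{proof}
Both $e^{-\tau}r$ and the third component of $f$ are smooth functions of $e^{2\tau}$. The former is positive and the latter is strictly increasing, so $f$ is a smooth embedding. The metric is $r^2(\mathrm d\tau^2+\mathrm d\varphi^2)$, and the principal curvatures are $\sqrt{1-x^2}/r$ and $(1-2\alpha)\sqrt{1-x^2}/r$. The formulas follow.
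\end{proof}

\section{A family of extremal caps}\label{sec:caps}
In this section we show that the solutions of \eqref{eq:ODE} issuing from $(1,1,0,0)$ cover the triangle
\[
\Delta:=\{(z,x)\mid 0<z<1,\ 2z-1<x\le z\}
\]
exactly once. As in the classical theory of fields of extremals, their energy then solves a Hamilton--Jacobi equation.

The linearization of \eqref{eq:ODE} at $(1,1,0,0)$ has eigenvalues $2,2,-2,-2$. The eigenspace of $2$ is spanned by $(-2,-1,0,0)$ and $(0,0,1,4)$. The unstable manifold is analytic, and since the pair $(2,2)$ is nonresonant, Poincar\'e's theorem linearizes the flow on it analytically \cite[Sections 5 and 7]{IY}. Thus there is an analytic map
\[
\Xi(u_1,u_2)=(1-2u_1,\ 1-u_1,\ u_2,\ 4u_2)+O(|u|^2)
\]
such that the solutions tending to $(1,1,0,0)$ at $-\infty$ are, near $-\infty$, exactly the curves $\Xi(e^{2\tau}u)$ with $u\in\R^2$. For $\lambda\ge0$ we call the maximal solution with $u=(1,\lambda)$ the \emph{$\lambda$-orbit}. The $0$-orbit is given by $x=2z-1=-\tanh\tau$ and $\alpha=a=0$. Along every orbit,
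\begin{equation}\label{eq:integral}
a(z-x)=\alpha(1-\alpha)(1-x^2),
\end{equation}
because the difference of the two sides is constant by \eqref{eq:ODE} and vanishes at $-\infty$.

\begin{lemma}\label{lem:orbit}
For each $\lambda>0$ there is $\tau_\lambda\in\R$ such that the $\lambda$-orbit satisfies $0<\alpha<1$ and $(z,x)\in\operatorname{int}\Delta$ for $\tau<\tau_\lambda$. At $\tau_\lambda$ it satisfies $\alpha=1$, $\dot\alpha>0$, and $x=z\ge1-1/\lambda$.
\end{lemma}
\begin{proof}
The hyperplanes $x=\pm1$, $z=0$, and $a=0$ are invariant, so $|x|<1$, $z>0$, and $a>0$. Let $(-\infty,\tau_\lambda)$ be the maximal interval on which the orbit exists with $0<\alpha<1$. There $x<z$ by \eqref{eq:integral}, so $z$ is strictly decreasing and $z<1$. The function $d:=x+1-2z$ tends to zero at $-\infty$ and solves
\[
\dot d=2\alpha(1-x^2)-(2-d)d .
\]
Since $2-d>0$, variation of constants gives $d>0$. Equivalently, $z-x<(1-x)/2$, or $z-x<1-z$.

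Now \eqref{eq:integral} yields $a\ge2\alpha(1-\alpha)(1+x)\ge4x\alpha(1-\alpha)$. Hence $\dot\alpha\ge a/2\ge\dot a/4$, and so $a\le4\alpha$. Thus the orbit is bounded, and since $a$ increases, $\tau_\lambda$ is finite with $\alpha(\tau_\lambda)=1$. At this time $\dot\alpha=a>0$, and $x=z$ by \eqref{eq:integral}. Finally,
\[
\frac{\mathrm d}{\mathrm d\tau}\log\frac a{1-z}=2z\Bigl(1-\frac{z-x}{1-z}\Bigr)>0,
\]
and $a/(1-z)\to4\lambda$ at $-\infty$. Therefore $4\lambda(1-z)\le a\le4$.
\end{proof}

\begin{lemma}\label{lem:field}
The map $(\tau,\lambda)\mapsto(z,x)$ is a bijection from $\{\lambda>0,\ \tau\le\tau_\lambda\}$ onto $\Delta$, and its Jacobian does not vanish.
\end{lemma}
\begin{proof}
Let a prime denote $\partial_\lambda$, and put $J:=z'\dot x-x'\dot z$ and $I:=z'\dot\alpha-\alpha'\dot z$. By the expansion of $\Xi$, we have $J\to0$ and $I=2e^{4\tau}+O(e^{6\tau})$ as $\tau\to-\infty$. From \eqref{eq:ODE},
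\[
\dot J=4(x-z-\alpha x)J+2(1-x^2)I ,
\]
where the coefficient of $J$ is integrable near $-\infty$. Hence $J>0$ on $(-\infty,\tau_*]$ whenever $I>0$ on $(-\infty,\tau_*)$.

For $\tau<\tau_\lambda$ we may use $s=-\log z$ as the independent variable. The derivatives of $x$ and $\alpha$ with respect to $\lambda$ at fixed $s$ are $J/|\dot z|$ and $I/|\dot z|$. Eliminating $a$ by \eqref{eq:integral}, we find
\[
\frac{\partial\alpha}{\partial s}=\frac{\alpha(1-\alpha)}2\Bigl(1+\frac{1-z^2}{(z-x)^2}\Bigr).
\]
The right hand side has a positive derivative in $x$. At a first zero of $I$ in $(-\infty,\tau_\lambda)$ we would thus have $\partial_s(I/|\dot z|)>0$, which is impossible. It follows that $J>0$ on $(-\infty,\tau_\lambda]$.

By Lemma \ref{lem:orbit} and the implicit function theorem, $\tau_\lambda$ is smooth in $\lambda$. Let $\hat z(\lambda)$ be the value of $z$ at $\tau_\lambda$. There $\dot z=0$ and $\dot x>0$, so $\hat z'=J/\dot x>0$. Moreover, $\hat z\to1$ as $\lambda\to\infty$ by Lemma \ref{lem:orbit}, and $\hat z\to0$ as $\lambda\to0$ by convergence to the $0$-orbit. Given $z_0\in(0,1)$, the $\lambda$-orbit therefore reaches $z=z_0$ at a time $\tau\le\tau_\lambda$ if and only if $0\le\lambda\le\hat z^{-1}(z_0)$, where $\tau_0:=\infty$. Since $z$ is strictly decreasing, this time is unique and depends continuously on $(z_0,\lambda)$. Since $J>0$, the corresponding value of $x$ increases strictly with $\lambda$, from $2z_0-1$ to $z_0$.
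\end{proof}

Put $\eta(\tau,\lambda):=\int_{-\infty}^\tau\alpha^2(1-x^2)$. By Lemma \ref{lem:field}, we may regard $\eta$, $\alpha$, and $a$ as functions on $\Delta$. We define $U\colon(0,\infty)\times\R\to[0,\infty)$ by
\[
U(z,x):=\begin{cases}\eta(z,x)&\text{if }(z,x)\in\Delta,\\ \eta(z,z)+x-z&\text{if }z<1\text{ and }x>z,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:U}
The function $U$ is $C^1$ on $(0,1)\times\R$, and
\begin{equation}\label{eq:dU}
U_x=\alpha,\qquad U_z=-\frac a{2z}\qquad\text{on }\Delta .
\end{equation}
If $z<1$ and $x>2z-1$, then $0<U_x\le1$, $U_z<0$, and $U\le x+1-2z$.
\end{lemma}
\begin{proof}
By \eqref{eq:ODE} and \eqref{eq:integral}, $\dot\eta=\alpha\dot x-\frac a{2z}\dot z$. The function $\eta'-\alpha x'+\frac a{2z}z'$ tends to zero at $-\infty$, and its $\tau$-derivative is
\[
\bigl(\alpha^2(1-x^2)\bigr)'-\dot\alpha x'-\alpha\bigl((2\alpha-1)(1-x^2)\bigr)'+az'-a(z'-x')=0 .
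\]
This proves \eqref{eq:dU}. By the last part of the proof of Lemma \ref{lem:field}, if $(z,x)\in\Delta$ approaches a point $(z_0,2z_0-1)$ with $0<z_0<1$, then $\lambda\to0$ and $\tau$ stays bounded. Hence $\eta,\alpha,a\to0$, and $U$ is $C^1$ across $x=2z-1$. It is $C^1$ across $x=z$ because $\alpha=1$ there. The remaining claims follow from \eqref{eq:dU}.
\end{proof}

We can now justify \eqref{eq:defE}. Consider a solution $\Xi(e^{2\tau}u)$ with $x(0)=0$ and $\alpha>0$. The positive function $1-x$ solves a linear equation with coefficient $2+O(e^{2\tau})$, so $u_1>0$. As $\alpha>0$, the solution is a time translate of a $\lambda$-orbit with $\lambda>0$. Lemma \ref{lem:field} thus gives the existence and uniqueness asserted in the introduction, and
\begin{equation}\label{eq:EU}
E(t)=U(1/t,0)\quad\text{for }t>0 .
\end{equation}
In particular, $E$ is $C^1$, and $E'>0$ on $(2,\infty)$.

\section{A sharp isoperimetric inequality for immersed disks}
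Let $B\subset\R^2$ be the open unit disk.

\begin{theorem}\label{thm:disk}
Every immersion $f\colon\bar B\to\R^n$ satisfies
\[
\cE(B)\ge2\pi\,U\bigl(z(B),x(B)\bigr).
\]
For each value of $(z(B),x(B))$ in $\Delta$, equality is attained by a cap of revolution in $\R^3$.
\end{theorem}

Fix $f$, and extend $g_f$ to a smooth metric on $\R^2$ which is Euclidean outside a compact set. Let $P$ be its perimeter. By comparison with the Euclidean metric, there is $c_0>0$ with
\begin{equation}\label{eq:rough}
P(G)\ge c_0\sqrt{\mu(G)}\quad\text{for all bounded measurable }G .
\end{equation}
Let $\cD$ be the class of nonempty open sets $\Omega\subset B$ which are finite unions of disks with $C^1$ boundaries and disjoint closures. We write $\bv(\Omega):=(\cA(\Omega),\cW(\Omega),\cE(\Omega))$. The class $\cD$ is not compact, and the next lemma provides a substitute for a minimizer in it.

\begin{lemma}\label{lem:selection}
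Let $\bv_0\in(0,\infty)\times\R^2$, and let $\Theta$ be a $C^1$ function near $\bv_0$. Suppose that $P(\Omega)\ge\Theta(\bv(\Omega))$ for all $\Omega\in\cD$ with $\bv(\Omega)$ close to $\bv_0$. Suppose also that there are $\Omega_j\in\cD$ with $\bv(\Omega_j)\to\bv_0$ and $P(\Omega_j)\to\Theta(\bv_0)$. Put
\[
F:=\bigl\langle\nabla\Theta(\bv_0),(1,h^2,h_0^2)\bigr\rangle\in C^\infty(\bar B).
\]
Then for each $\delta>0$ there is $G\in\cD$ with $C^{1,1}$ boundary such that
\[
|\bv(G)-\bv_0|+|P(G)-\Theta(\bv_0)|<\delta,\qquad \kappa\le F+\delta\quad\text{a.e.\ on }\partial G .
\]
\end{lemma}
\begin{proof}
Let $\cF(G):=P(G)-\int_GF\dd\mu$ and $\cF_0:=\Theta(\bv_0)-\langle\nabla\Theta(\bv_0),\bv_0\rangle$. The hypotheses give $\cF(\Omega_j)\to\cF_0$ and
\begin{equation}\label{eq:Flower}
\cF(G)\ge\cF_0-o(|\bv(G)-\bv_0|)\quad\text{for }G\in\cD .
\end{equation}
Let $\rho>0$ be small. By smoothing a suitable $\Omega_j$, we find $\Omega\in\cD$ with smooth boundary, $|\bv(\Omega)-\bv_0|\le\rho$, and $\cF(\Omega)\le\cF_0+\rho^2$. By compactness and lower semicontinuity of the perimeter, the functional
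\begin{equation}\label{eq:penalized}
\cF(G)+\delta\,\mu(\Omega\setminus G)+\rho^{-2}\bigl(\mu(\Omega\setminus G)-\rho\bigr)_+
\end{equation}
has a minimizer $G$ among the measurable subsets of $\Omega$. Comparison with $\Omega$ bounds the last term independently of $\rho$. Hence $\mu(\Omega\setminus G)\le2\rho$ for small $\rho$, and in particular $\mu(G)>0$.

\emph{Step 1: Regularity.} Extend the outer unit normal of $\Omega$ to a smooth compactly supported vector field of norm at most one. The divergence theorem then gives $P(\Omega)\le P(G'\cup\Omega)+C\mu(G'\setminus\Omega)$ for all bounded $G'$, with $C$ depending on $\Omega$. Since $P(G'\cap\Omega)+P(G'\cup\Omega)\le P(G')+P(\Omega)$, it follows that
\[
P(G'\cap\Omega)\le P(G')+C\mu(G'\setminus\Omega).
\]
Using $G'\cap\Omega$ as a competitor in \eqref{eq:penalized}, we obtain \eqref{eq:almostmin}. By Lemma \ref{lem:regularity}, we may assume that $G$ is open with $C^{1,1}$ boundary.

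\emph{Step 2: $G\in\cD$.} Otherwise, some component of $G$ has an inner boundary curve. Let $Y$ be the part of $\R^2\setminus\bar G$ enclosed by this curve. Then $Y$ is nonempty and $\partial Y\subset\partial G$. Moreover $Y\subset\Omega$, because the components of $\bar\Omega$ are closed disks. Thus $\mu(Y)\le2\rho$. Replacing $G$ by $G\cup Y$ lowers \eqref{eq:penalized} by at least $P(Y)-\max|F|\,\mu(Y)$. By \eqref{eq:rough}, this is positive for small $\rho$, a contradiction.

\emph{Step 3: First variation.} We have $|\bv(G)-\bv_0|=O(\rho)$. By Step 2 we may apply \eqref{eq:Flower}, which gives
\[
\cF_0-o(\rho)\le\cF(G)\le\cF(G)+\delta\,\mu(\Omega\setminus G)\le\cF(\Omega)\le\cF_0+\rho^2 .
\]
So $P(G)\to\Theta(\bv_0)$ as $\rho\to0$, and $\mu(\Omega\setminus G)<\rho$ for small $\rho$. The last term of \eqref{eq:penalized} therefore vanishes for sets close to $G$. Deforming $G$ inwards is always admissible, and we conclude that $\int_{\partial G}(F+\delta-\kappa)\phi\dd s\ge0$ for all continuous $\phi\ge0$.
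\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
For the claim about equality, apply Lemma \ref{lem:revolution} to a $\lambda$-orbit with $\tau_1\le\tau_\lambda$. By \eqref{eq:ODE} we may take $r=\sqrt{az}$, and then $\dot a=2r^2$. The cap $D$ has area $\pi a(\tau_1)$, so $(z(D),x(D),\cE(D))$ is the value of $(z,x,2\pi\eta)$ at $\tau_1$.

To prove the inequality, fix $\theta\in(0,1)$ and define
\[
\Phi(L,\bv):=\frac{v_3}{2\pi}-\theta\,U\Bigl(\frac{L^2}{4\pi v_1},\,1-\frac{v_2-v_3}{2\pi}\Bigr),\qquad \Phi(\Omega):=\Phi(P(\Omega),\bv(\Omega)).
\]
Since $\theta$ is arbitrary and $B\in\cD$, it suffices to show that $\Phi\ge0$ on $\cD$. Suppose that this is false.

\emph{Step 1: A limit of a minimizing sequence.} If $\Phi(\Omega)<0$, then $z(\Omega)<1$ and $x(\Omega)>2z(\Omega)-1$. We also have $\cE(\Omega)/2\pi\ge(x(\Omega)-1)_+$. Hence the bound $U\le x+1-2z$ implies
\[
\Phi(\Omega)\ge-2\theta\,(1-z(\Omega)).
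\]
So $\inf_\cD\Phi$ is finite, and $z(\Omega_j)$ stays away from $1$ along a minimizing sequence $\Omega_j$. By \eqref{eq:Bol} and \eqref{eq:rough}, $\cA(\Omega_j)$ and $z(\Omega_j)$ stay away from $0$. A subsequence of $(P(\Omega_j),\bv(\Omega_j))$ thus converges to some $(L_0,\bv_0)$, and $(z(\Omega_j),x(\Omega_j))$ converges to some $(z,x)\in(0,1)\times\R$. Then $\Phi(L_0,\bv_0)=\inf_\cD\Phi<0$, so $x>2z-1$. After rescaling $f$, we may assume that $L_0=2\pi$.

\emph{Step 2: A curvature bound.} Put $\beta:=\theta U_x(z,x)\in(0,1)$ and $b:=-2\theta zU_z(z,x)>0$. Then
\[
2\pi\nabla\Phi(L_0,\bv_0)=(b,\ -bz,\ \beta,\ 1-\beta).
\]
Near $(L_0,\bv_0)$, the level set of $\Phi$ through this point is therefore a $C^1$ graph $L=\Theta(\bv)$. Since $\Phi$ is nondecreasing in $L$ on all of $(0,\infty)$, the hypotheses of Lemma \ref{lem:selection} hold. By the Cauchy--Schwarz inequality,
\[
F=z-\frac{\beta h^2+(1-\beta)h_0^2}b\le z-\frac{(h+h_0)^2}c,\qquad\text{where } c:=\max\Bigl\{\frac b{\beta(1-\beta)},\,4z\Bigr\}.
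\]
Let $G_\delta$ be the set given by Lemma \ref{lem:selection}. Almost everywhere on $\partial G_\delta$, the function $y:=z+\delta-\kappa$ satisfies
\begin{equation}\label{eq:y}
0\le(h+h_0)^2\le cy .
\end{equation}
Let $\bar y_\delta$ be its mean value. As $\delta\to0$, we have $P(G_\delta)\to2\pi$ and $x(G_\delta)\to x$. The first inequality in \eqref{eq:Fenchel} thus gives $0\le\limsup_{\delta\to0}\bar y_\delta\le z-x$.

\emph{Step 3: Contradiction to Fenchel's theorem.} Since $c\ge4z$, the function $q(y):=\sqrt{(z-y)^2+cy}$ is increasing and concave on $[0,\infty)$. Indeed, $q''=c(4z-c)/(4q^3)$. By \eqref{eq:Fenchel}, \eqref{eq:y}, and Jensen's inequality,
\[
2\pi\le\int_{\partial G_\delta}\bigl(\delta+q(y)\bigr)\dd s\le P(G_\delta)\bigl(\delta+q(\bar y_\delta)\bigr).
\]
Letting $\delta\to0$, we obtain $q(z-x)\ge1$, that is,
\begin{equation}\label{eq:contra}
1-x^2\le c\,(z-x).
\end{equation}
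Since $-1<x\le z<1$, this forces $x<z$. So $(z,x)\in\operatorname{int}\Delta$, where $0<\alpha<1$ and $0<2z-x<1$. By \eqref{eq:dU} and \eqref{eq:integral},
\[
\frac{b\,(z-x)}{\beta(1-\beta)}=\frac{1-\alpha}{1-\theta\alpha}\,(1-x^2)<1-x^2,\qquad 4z(z-x)=(2z-x)^2-x^2<1-x^2 .
\]
Together these contradict \eqref{eq:contra}.
\end{proof}

\section{Proof of the main results}
We first record the properties of $\omega$. They rely on two estimates for $E$ which are proved in the appendices.

\begin{lemma}\label{lem:omega}
The map $\omega\colon[4,\infty)\to[4\pi,6\pi)$ is an increasing homeomorphism, and $\sqrt T\,(6\pi-\omega(T))\to4\pi$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Clearly $\omega$ is continuous and $\omega(4)=4\pi$. Let $T>4$, and let $T=t_1+t_2$ be an optimal splitting with $t_1\ge t_2$. Then $t_1>2$, so multiplying $t_1$ and $t_2$ by a factor less than one strictly lowers $E(t_1)+E(t_2)$. Hence $\omega$ is strictly increasing. By Lemma \ref{lem:upper},
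\[
E(T/2)+E(t_2)\le E(t_1)+E(t_2)\le E(T)<1,
\]
and $E(T/2)\to1$ as $T\to\infty$. So $t_2\le3$ for large $T$, and then $E(T-3)\le E(t_1)+E(t_2)\le E(T)$. The limit now follows from Lemma \ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be a shortest closed geodesic, let $L$ be its length, and put $T:=4\pi\cA(f)/L^2$. By Lemma \ref{lem:omega}, inequality \eqref{eq:main} follows once we show that $\cW(f)\ge\omega(T)$.

The geodesic $\gamma$ is simply covered. We use the following facts from \cite[Lemmas 3.1 and 3.2]{MRS}. It has finitely many self-intersections, all of them transversal. The components $D_1,\dots,D_m$ of its complement are open disks with $\int_{D_i}K\dd\mu\le2\pi$. If $\gamma$ has a self-intersection, then all these inequalities are strict.

The self-intersections divide $\gamma$ into edges. Let $L_i$ be the total length of the edges adjacent to $D_i$, and put $t_i:=4\pi\cA(D_i)/L_i^2$. After a stereographic projection from a point off $\gamma$, split $\{1,\dots,m\}$ into two classes $I_+$ and $I_-$ according to the parity of the winding number of $\gamma$ around $D_i$. The two sides of an edge belong to different classes, so
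\begin{equation}\label{eq:classes}
\sum_{i\in I_+}L_i=\sum_{i\in I_-}L_i=L .
\end{equation}
By pushing the edges inwards and rounding the corners, we exhaust $D_i$ by smooth closed disks whose boundary lengths tend to $L_i$. We apply Theorem \ref{thm:disk} to these disks and pass to the limit. As $x(D_i)\ge0$, Lemma \ref{lem:U} and \eqref{eq:EU} give
\begin{equation}\label{eq:tile}
\cE(D_i)\ge2\pi\,U\bigl(1/t_i,x(D_i)\bigr)\ge2\pi E(t_i).
\end{equation}
Put $t_\pm:=\sum_{i\in I_\pm}t_iL_i^2/L^2$. Then $t_++t_-=T$, and $t_\pm\le\max_{i\in I_\pm}t_i$ by \eqref{eq:classes}. Since $E$ is nonnegative and nondecreasing,
\begin{equation}\label{eq:chain}
\cW(f)=4\pi+\sum_{i=1}^m\cE(D_i)\ge4\pi+2\pi\bigl(E(t_+)+E(t_-)\bigr)\ge\omega(T).
\end{equation}
This proves \eqref{eq:main}.

Round spheres give equality, since $\Lambda(4\pi)=\sqrt\pi$. Suppose that equality holds in \eqref{eq:main} and that $\cW(f)>4\pi$. Then $T>4$, and equality holds throughout \eqref{eq:tile} and \eqref{eq:chain}. Some $t_i$ exceeds $2$, and for this $i$, equality in \eqref{eq:tile} forces $x(D_i)=0$ by Lemma \ref{lem:U}. So $\gamma$ is embedded and $m=2$. The splitting $T=t_1+t_2$ is optimal, and hence $E'(t_1)=E'(t_2)=:\nu>0$.

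A variation of $f$ with compact support in $D_i$ keeps $\gamma$ a geodesic of length $L$, so $\cE(D_i)\ge2\pi E(t_i)$ persists along it. As this is an equality for $f$, the first variation of $\cW-8\pi^2\nu L^{-2}\cA$ vanishes in all such directions. This first variation is given by a smooth vector field along $f$, which must then vanish on all of $\Sp^2$. But dilations preserve $\cW$ and change $\cA$ to first order, a contradiction. Thus equality implies $\cW(f)=4\pi$, and $f$ is a round sphere.

It remains to identify the infimum. It is at least $\Lambda(w)$ because $\Lambda$ is decreasing. For $w=4\pi$ it is attained by the round sphere. For $w>4\pi$ we apply Example \ref{ex:sharp}, whose proof below uses only \eqref{eq:main}, at levels $w'<w$, and let $w'\to w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By \eqref{eq:main} and Example \ref{ex:sharp}, the optimal constant is the infimum of $\Lambda(w)/(6\pi-w)$. Lemma \ref{lem:omega} shows that this quotient tends to $1/(2\sqrt\pi)$ at both ends of $[4\pi,6\pi)$. By Example \ref{ex:spheroid}, the infimum is less than $0.275$, so it is attained.

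For the lower bound, let $t_0:=24/11$ and $\psi(u):=1-\sqrt{2t_0/(2t_0+u)}$ for $u\ge0$. This function is increasing and concave with $\psi(0)=0$, hence subadditive. Lemma \ref{lem:lower}(ii) gives $E(t)\ge\psi((t-t_0)_+)$. For $t_1+t_2=T$, it follows that
\[
E(t_1)+E(t_2)\ge\psi\bigl((T-2t_0)_+\bigr)\ge1-\sqrt{2t_0/T}.
\]
With $w=\omega(T)$, we obtain $6\pi-w\le2\pi\sqrt{2t_0/T}=\sqrt{48\pi/11}\,\Lambda(w)$.
\end{proof}

\section{Short geodesics on spheres of revolution}\label{sec:examples}

\begin{proof}[Proof of the claim in Example \ref{ex:sharp}]
Let $T:=\omega^{-1}(w)$, and let $T=t_1+t_2$ be an optimal splitting. Since $E$ is nondecreasing and vanishes on $[0,2]$, we may assume that $t_1,t_2\ge2$. Take the two extremal caps of Theorem \ref{thm:disk} with $(z,x)=(1/t_i,0)$, using a hemisphere if $t_i=2$. Scale them so that their boundaries are unit circles. They then have areas $\pi t_i$ and Willmore energies $2\pi+2\pi E(t_i)$. Since $x=0$ at the boundary, their tangent planes there are parallel to the axis.

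Reflecting one cap and gluing, we obtain an embedded $C^{1,1}$ sphere with area $\pi T$ and energy $w$. Near the seam, its radius is a $C^{1,1}$ function $R(\zeta)$ of the height, which is smooth for $\zeta\ne0$ and satisfies $R(0)=1$ and $R'(0)=0$. Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ outside $[-1,1]$. Replace $R$ by
\[
R_j(\zeta):=1+\chi(j\zeta)(R(\zeta)-1).
\]
The functions $R_j$ are smooth, are bounded in $C^2$, and agree with $R$ for $|\zeta|\ge1/j$. For large $j$ they define smooth embeddings $f_j$ with $\cA(f_j)\to\pi T$ and $\cW(f_j)\to w$. The circle $\zeta=0$ is a geodesic of length $2\pi$, so
\[
\limsup_{j\to\infty}\ell(\Sp^2,g_{f_j})/\sqrt{\cA(f_j)}\le2\pi/\sqrt{\pi T}=\Lambda(w).
\]
The matching bound for the lower limit follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:spheroid}]
Let $b:=2/\sqrt3$, write the height as $bv$ with $|v|\le1$, and put $Q:=\sqrt{(4-v^2)/3}$. The principal curvatures are $b/Q$ and $b/Q^3$, and the area element is $Q\dd v\dd\varphi$. With $\sigma:=2\pi/(3\sqrt3)$, we find
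\[
\cA=4\pi\int_0^1Q\dd v=2\pi(1+\sigma),\qquad \cW=2\pi+\pi b^2\int_0^1(Q^{-1}+Q^{-5})\dd v=\pi\Bigl(\frac{17}6+\sigma\Bigr).
\]
The equator is a geodesic of length $2\pi$, and $1.209<\sigma<1.21$. Hence
\[
\frac{\ell}{(6\pi-\cW)\sqrt\cA}\le\frac2{(19/6-\sigma)\sqrt{2\pi(1+\sigma)}}<\frac2{1.956\cdot3.725}<0.275 .\qedhere
\]
\end{proof}

\appendix
\section{Lower bounds for the energy of the caps}

\begin{lemma}\label{lem:lower}
The function $E$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1-E(t)\le2\sqrt{t-1}/t$ for $t\ge2$;
\item $1-E(t)\le\sqrt{48/(11t+24)}$ for $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $V\in C^1(\operatorname{int}\Delta)$ let $\cH[V]:=2z(z-x)V_z+(1-x^2)V_x(1-V_x)$. Along each $\lambda$-orbit with $\lambda>0$,
\[
\frac{\mathrm d}{\mathrm d\tau}(U-V)=(1-x^2)(\alpha-V_x)^2+\cH[V].
\]
Hence $U\ge V$ on $\operatorname{int}\Delta$, provided that $\cH[V]\ge0$ and that $V\to0$ at the vertex $(1,1)$.

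For (i), write $z=\sin^2\beta$ and $x=-\cos\varphi$ with $0<2\beta<\varphi<\pi$. Take $V:=1-\cos(\varphi-2\beta)$, which tends to zero at the vertex. Then $V_x=\sin(\varphi-2\beta)/\sin\varphi$ and $zV_z=-\tan\beta\,\sin(\varphi-2\beta)$. This gives
\[
\cH[V]=2\sin(\varphi-2\beta)\tan\beta\,\sin\beta\,\bigl(\sin(\varphi-\beta)-\sin\beta\bigr),
\]
which is nonnegative because $\beta<\varphi-\beta<\pi-\beta$. Since $V(z,0)=1-2\sqrt{z(1-z)}$, claim (i) follows.

For (ii), take
\[
V:=k(z)\bigl(\sqrt{1+x}-\sqrt{2z}\bigr)^2,\qquad k(z):=\frac{3(1+3z)}{(3+z)(1-z)} .
\]
Near the vertex, $V=O(1-z)$. Put $m:=1+zk'/k$ and $s:=\sqrt{2z/(1+x)}$. For fixed $z$, the variable $s$ ranges over $(s_0,1)$, where $s_0:=\sqrt{2z/(1+z)}$. We compute
\begin{align*}
\cH[V]&=k(1+x)(1-s)\Bigl[(1-x)\bigl(1-k(1-s)\bigr)-2(z-x)\bigl(1-m(1-s)\bigr)\Bigr]\\
&=2k(1+x)(1-s)^2s^{-2}\,p(s),
\end{align*}
where $p(s):=(m-k)(s^2-z)+z(1+s)-zm(1-s^2)$. The polynomial $p$ has degree at most two and a positive linear coefficient, so on $[0,\infty)$ it is increasing or concave. It therefore suffices to check its sign at $1$ and at $s_0$. First,
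\[
p(1)=2z+(1-z)(m-k)=\frac{6z(1-z)^2}{(3+z)(1+3z)}\ge0 .
\]
At $s_0$ we have $x=z$. The first expression for $\cH[V]$ then shows that $p(s_0)\ge0$ if and only if $s_0\ge1-1/k=z(11+z)/(3(1+3z))$. This holds because
\[
18(1+3z)^2-z(1+z)(11+z)^2=(1-z)(18+5z+24z^2+z^3)\ge0 .
\]
Thus $U\ge V$. For $x=0$ and $t=1/z=2(1+y)^2$ with $y\ge0$, this reads $1-E(t)\le N/M$, where
\[
N:=7+40y+38y^2+24y^3,\qquad M:=7+40y+68y^2+48y^3+12y^4 .
\]
So (ii) holds whenever $24M^2-(23+22y+11y^2)N^2\ge0$. This polynomial equals
\begin{multline*}
(42-518y+12000y^3)+(7-647y^2+3976y^3)+32072y^4\\
+y^5(26616+4084y-5088y^2-2880y^3).
\end{multline*}
By the inequality of arithmetic and geometric means, $21+21+12000y^3\ge519y$ and $7+1988y^3+1988y^3\ge900y^2$. The last bracket is positive for $0\le y\le3/2$. This proves (ii) for $2\le t\le25/2$. For $t\le2$, claim (ii) is trivial. For $t\ge11$, it follows from (i), since $12t^2-(t-1)(11t+24)=t^2-13t+24>0$.
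\end{proof}

\section{Caps of large area}

\begin{lemma}\label{lem:upper}
We have $E<1$, and $\sqrt t\,(1-E(t))\to2$ as $t\to\infty$.
\end{lemma}
\begin{proof}
For $R>1$, let $\tau_1>0$ solve $\cosh^2\tau_1=R$. We apply Lemma \ref{lem:revolution} to
\[
x(\tau):=\frac{\cosh^2\tau-R}{\cosh^2\tau+R},\qquad\tau\le\tau_1 .
\]
Here $2\alpha-1=\tanh\tau$. The resulting cap $D$ has $x(D)=0$, and
\begin{align*}
\frac{\cW(D)}{2\pi}&\le\int_\R\frac{Re^{-2\tau}\dd\tau}{(\cosh^2\tau+R)^2}=\int_0^\infty\frac{2R(\sinh2\tau+e^{-2\tau})}{(\cosh^2\tau+R)^2}\dd\tau\\
&\le\frac{2R}{1+R}+\frac R{(1+R)^2}<2-\frac1{1+R}.
\end{align*}
Put $t_R:=1/z(D)=2r(\tau_1)^{-2}\int_{-\infty}^{\tau_1}r^2\dd\tau$. Since $\cE(D)=\cW(D)-2\pi$, Theorem \ref{thm:disk} gives
\begin{equation}\label{eq:tR}
E(t_R)<1-\frac1{1+R}.
\end{equation}
As $R\to\infty$, we have $2\tau_1=\log(4R)+o(1)$. By dominated convergence,
\[
\log\frac{r(-\tau_1)}{r(\tau_1)}=2\tau_1-4\int_0^{\tau_1}\frac{\cosh^2\tau\dd\tau}{\cosh^2\tau+R}=\log(4R)-4\int_{-\infty}^0\frac{e^{2\sigma}\dd\sigma}{1+e^{2\sigma}}+o(1)=\log R+o(1).
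\]
Moreover, $x(\sigma-\tau_1)\to-\tanh\sigma$ locally uniformly, so $r(\sigma-\tau_1)/r(-\tau_1)\to1/\cosh\sigma$. Fatou's lemma now yields $t_R\ge(4-o(1))R^2$. Since $E$ is nondecreasing, \eqref{eq:tR} implies that $E<1$ and that $\liminf_{t\to\infty}\sqrt t\,(1-E(t))\ge2$. The opposite bound follows from Lemma \ref{lem:lower}(i).
\end{proof}

\end{document}
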